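# Permuted random walks: the limit law, the upper tail, and the slowest permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Peres proved that simple random walk on $\{-n,\dots,n\}$, composed with a uniformly random permutation, has maximal expected hitting time at most $Cn$ with high probability, for an unspecified constant $C$. We find the limit law of this hitting time; the optimal bound is $(4+o(1))n$. We also determine its upper tail, from the linear scale up to the deterministic maximum. Finally, we show that the largest expected exit time over all permutations is $(1+e^{-2}+o(1))n^2$. This disproves the conjecture, stated by Pymar and Sousi, that the identity is the slowest permutation.

## 1. Introduction

Let $V=\{-n,\dots,n\}$ and $N=2n+1$, and let $\sigma$ be a permutation of $V$. The *permuted walk* $(X_t)$ jumps from $x$ to $\sigma(x-1)$ or $\sigma(x+1)$ with equal probability, where $\pm(n+1)$ is read as $\pm n$. Let $\tau_y$ be the hitting time of $y$, and put

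$$H=\max_{x,y}\mathbf E_x\tau_y,\qquad \tau=\min(\tau_{-n},\tau_n).$$

The symbols $\mathbf P_x,\mathbf E_x$ refer to the walk with $\sigma$ fixed. The symbols $\mathbb P,\mathbb E$ refer to a uniformly random $\sigma$.

### Previous results

Ganguly and Peres [GP] proved that $\mathbb P(H<Cn)\to1$ for some constant $C$. They also proved a lower bound of order $n$ for a fixed pair of points.

Pymar and Sousi [PS] proved that $H\le N(N-1)$ for every $\sigma$, which gives $\mathbf E_0\tau\le(4+o(1))n^2$. They posed the problem, communicated to them by Peres and repeated in [GP], of showing that the identity maximizes $\mathbf E_0\tau$. This would mean that $\mathbf E_0\tau\le n^2$ for all $\sigma$.

Later work on permuted chains treats the spectral gap [BQZ], mixing times and cutoff [CD, BP], and displacement on trees and on $\mathbb Z$ [ARSY]. For a different model, the directed configuration model, cover times and maximal hitting times are studied in [CQ, CP]. To my knowledge, the bounds of [GP] and [PS] remain the best known for $H$ and $\mathbf E_0\tau$.

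### New results

Let $L_\sigma$ be the length of the shortest directed cycle in the digraph of allowed transitions. A loop has length 1.

**Theorem 1 (limit law).** As $n\to\infty$,

$$\frac HN-\frac1{1-2^{-L_\sigma}}\longrightarrow0\quad\text{in probability},$$

and $L_\sigma$ converges in law to the positive integer random variable $L$ with

$$\Pr(L>r)=\exp\Big(-\sum_{\ell=1}^r \frac{2^\ell}{\ell}\Big).$$

The variable $H/n$ converges to $2/(1-2^{-L})$ in law and with all moments. Moreover, $\mathbf E_x\tau_y/N\to1$ in probability for any deterministic $x\ne y$, and $\mathbf E_0\tau/n\to1$ in probability.

So the theorem of [GP] holds for every $C>4$ and fails for every $C<4$. The limit of $H/n$ equals $4$ with probability $1-e^{-2}$, and $\mathbb EH/n\to3.812\ldots$

For $0\le T\le N^2$, put $\kappa(T)=N-\sqrt{N^2-T}$.

**Theorem 2 (upper tail).**

(a) If $k\ge1$ is an integer and $2k<C<2k+2$, then $\mathbb P(H>CN)=\Theta(N^{-k})$.

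(b) If $T=T_N$ satisfies $T/N\to\infty$ and $T\le N(N-1)$, then

$$\mathbb P(H\ge T)=N^{-(1+o(1))\kappa(T)}.$$

**Theorem 3 (the slowest permutation).** For all $n$, $\sigma$ and $x$,

$$\mathbf E_x\tau\le(1+e^{-2})(n+9)^2.$$

There are permutations, even fixing $-n$ and $n$, for which $\mathbf E_0\tau=(1+e^{-2}+o(1))n^2$.

Theorem 1 follows the familiar scheme of combining rapid mixing with a count of early returns, as in [CF]. The main tool for Theorems 2(b) and 3 is Lemma 4, an inequality for occupation measures that holds for every permutation. Its use of convexity is in the spirit of the majorization arguments of [ARSY], which concern the law of the walk at a fixed time.

## 2. Preliminaries

### The cycle of bonds

Define *bonds* $b_z=\{z-1,z+1\}$ for $|z|<n$, together with $b_n=\{n-1,n\}$ and $b_{-n}=\{-n,1-n\}$. They are the edges of an $N$-cycle $\mathcal C$ on $V$.

Regard $\sigma$ as a bijection from bonds to vertices by setting $\sigma(b_z)=\sigma(z)$. The walk chooses one of the two bonds $b$ containing its position and jumps to $\sigma(b)$. The in-neighbours of $\sigma(b)$ are therefore the two endpoints of $b$.

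Let $Q$ be the transition matrix, which is doubly stochastic. For $f:V\to\mathbb R$ and a bond $b=\{u,v\}$, write $f(b)=(f(u)+f(v))/2$. Viewing $f$ as a row vector, we have

$$(fQ)(\sigma(b))=f(b).\tag{1}$$

The chain is irreducible. Indeed, a nonempty proper subset $A$ meets more than $|A|$ bonds, so it cannot be closed.

We use two standard identities [AF, Chapter 2]. First, for $x\neq y$,

$$\rho(x,y):=\frac{\mathbf E_x\tau_y+\mathbf E_y\tau_x}{N}=\mathbf E_x\#\{0\le t<\tau_y:X_t=x\}.\tag{2}$$

The first expression shows that $\rho$ is a metric. The second shows that $\rho(x,y)\le2$ whenever $Q(x,y)>0$. Second, if the chain is aperiodic, then

$$\mathbf E_x\tau_y=N\sum_{t\ge0}\big(Q^t(y,y)-Q^t(x,y)\big).\tag{3}$$

We also need two elementary estimates. For each $\theta\in(0,1)$ there is $\varepsilon\in(0,1)$ such that

$$\sum_{r\le\varepsilon s}2^r\binom Nr\le\Big(\frac{2eN}{\varepsilon s}\Big)^{\varepsilon s}\le\Big(\frac Ns\Big)^{\theta s}\qquad(1\le s\le N/2).\tag{4}$$

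It suffices to take $(2e/\varepsilon)^\varepsilon\le2^{\theta-\varepsilon}$. Also, since $s\log(s/N)$ is convex, for fixed $\ell$ and large $N$ we have

$$(s/N)^s\le(\ell/N)^\ell\qquad(\ell\le s\le N/2).\tag{5}$$

### An inequality for occupation measures

Let $D\subset V$ be nonempty, let $\tau_D$ be its hitting time, and let $x\notin D$. Put

$$g(z)=\mathbf E_x\#\{0\le t<\tau_D:X_t=z\},\qquad M=g(x).$$

Then $g=0$ on $D$, and $\mathbf E_x\tau_D=\sum_zg(z)=\sum_bg(b)$.

We have $0\le g\le M$. To see this, reverse paths: $g(z)$ is the expected number of visits to $x$ before $\tau_D$ for the chain $Q^{\mathsf T}$ started at $z$, and this is largest when $z=x$.

The Markov property and (1) give

$$g(\sigma(b))=g(b)+\mathbf 1\{\sigma(b)=x\}-\mathbf P_x(X_{\tau_D}=\sigma(b)).\tag{6}$$

For $b=\{u,v\}$, let $I_b$ be the closed interval with endpoints $g(u)$ and $g(v)$. Let

$$\Lambda_b(t)=\operatorname{dist}(t,\mathbb R\setminus I_b)$$

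be the tent function over $I_b$. It has height $|I_b|/2$ and integral $|I_b|^2/4$. For an interval $I$, let $\nu(I)=\#\{z:g(z)\in I\}$. Let $r(t)$ be the number of bonds with exactly one endpoint in $\{g\le t\}$.

**Lemma 4.** For every $\sigma$, the following hold.

(a) $\sum_b\Lambda_b(t)\le2$ for every $t$. In particular, $|I_b|\le4$ for every $b$.

(b) If $[s,s+w]\subset[0,M]$, then $\nu((s,s+w))\ge w/2-8$.

(c) For all $t$ and all $\eta>0$, we have $r(t)\le2/\eta+2\nu((t-\eta,t+\eta))$.

*Proof.* (a) Let $\phi(a)=(a-t)_+$. For $b=\{u,v\}$,

$$\tfrac12\Lambda_b(t)=\tfrac12\phi(g(u))+\tfrac12\phi(g(v))-\phi(g(b)).$$

Each vertex lies in two bonds and $\sigma$ is a bijection, so

$$\tfrac12\sum_b\Lambda_b(t)=\sum_b\big[\phi(g(\sigma(b)))-\phi(g(b))\big].$$

The right side is at most 1 by (6), since $\phi$ is nondecreasing and 1-Lipschitz.

(b) We may assume $w>8$. Consider the bonds with $I_b\subset(s,s+w)$. There are at most $\nu((s,s+w))$ of them, because $m$ vertices of a cycle span at most $m$ edges. Integrating (a) over $(s,s+w)$ shows that they satisfy $\sum|I_b|^2\le8w$.

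There are two arcs of $\mathcal C$ from $x$ to a given point of $D$, and along each arc the intervals $I_b$ cover $[0,M]$. Since $|I_b|\le4$, the bonds under consideration cover $(s+4,s+w-4)$ twice. Hence they satisfy $\sum|I_b|\ge2(w-8)$. By Cauchy–Schwarz, their number is at least $(w-8)^2/(2w)\ge w/2-8$.

(c) A bond counted by $r(t)$ either has an endpoint with value in $(t-\eta,t+\eta)$, or has $\Lambda_b(t)\ge\eta$. By (a), at most $2/\eta$ bonds are of the second kind. ∎

## 3. The linear scale

### Reduction to early returns

The union bound in the next lemma follows the idea of [GP]. We need an arbitrary polynomial bound on the failure probability, and a conclusion for the non-lazy chain.

**Lemma 5.** For each integer $K\ge1$ there is $\lambda\in(0,1)$ such that, with probability $1-O(N^{-K})$,

$$|Q^t(x,y)-1/N|\le\lambda^{\lfloor t/2\rfloor}\qquad\text{for all }x,y,t.$$

*Proof.* Identify $\mathcal C$ with $\mathbb Z_N$. Then $\pi(z)=\sigma(\{z,z+1\})$ is a uniform permutation. Let $\partial A$ be the number of bonds with exactly one endpoint in $A$. These bonds determine $A$ up to complementation.

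Take $\varepsilon$ from (4) with $\theta=1/4$. For $s\le N/2$, at most $2(N/s)^{s/4}$ sets of size $s$ have $\partial A\le\varepsilon s$. The probability that $\pi$ maps some set of this kind onto a set of this kind is at most

$$4(N/s)^{s/2}\Big/\binom Ns\le4(s/N)^{s/2}.$$

By (5), the sum over $2K+2\le s\le N/2$ is $O(N^{-K})$. Smaller nonempty sets have $\partial A\ge2$. So there is $\delta=\delta(K)\in(0,1)$ such that, with probability $1-O(N^{-K})$,

$$\partial A+\partial(\pi A)\ge\delta|A|\qquad\text{whenever }|A|\le N/2.$$

Work on this event. Let $\mathcal E(f)=\sum_z(f(z+1)-f(z))^2$, and let $\|\cdot\|$ be the Euclidean norm. Cheeger's inequality says that a $d$-regular multigraph with edge expansion at least $\delta$ has Laplacian gap at least $\delta^2/(2d)$ [HLW]. Applied to the 4-regular multigraph $\mathcal C\cup\pi^{-1}\mathcal C$, it gives

$$\mathcal E(f)+\mathcal E(f\circ\pi^{-1})\ge\frac{\delta^2}8\|f\|^2\qquad\text{whenever }\sum_zf(z)=0.$$

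By (1),

$$\|f\|^2-\|fQ\|^2=\tfrac14\mathcal E(f)=\|fQ-f\circ\pi^{-1}\|^2.$$

Since $\mathcal E(h)\le4\|h\|^2$ for all $h$, it follows that $\mathcal E(f\circ\pi^{-1})\le2\mathcal E(fQ)+2\mathcal E(f)$. Therefore, for $f$ with sum zero,

$$\|f\|^2-\|fQ^2\|^2=\tfrac14\big(\mathcal E(f)+\mathcal E(fQ)\big)\ge\frac{\delta^2}{96}\|f\|^2.$$

Iterate this, starting from $f=\mathbf 1_x-1/N$, and take $\lambda=(1-\delta^2/96)^{1/2}$. ∎

Given $K$ and $\eta>0$, fix $R$ so large that $2\sum_{t>R}\lambda^{\lfloor t/2\rfloor}\le\eta$ and $2^{-R}\le\eta$. Put $\Gamma(x,y)=\sum_{t=0}^RQ^t(x,y)$. On the event of Lemma 5, identity (3) gives

$$\big|\mathbf E_x\tau_y/N-\Gamma(y,y)+\Gamma(x,y)\big|\le\eta\qquad\text{for all }x,y.\tag{7}$$

For each $y$, fewer than $2^{R+1}$ vertices $x$ have $\Gamma(x,y)>0$. Hence, for large $N$, with probability $1-O(N^{-K})$,

$$\big|H/N-\max_y\Gamma(y,y)\big|\le\eta.\tag{8}$$

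### Cores

Call a nonempty set $U\subset V$ a *core* if each of its vertices has an in-neighbour in $U$. Let $\beta(U)$ be the number of bonds contained in $U$.

**Lemma 6.** For fixed $s$ and $k$, the expected number of cores with $|U|\le s$ and $\beta(U)\ge k$ is $O(N^{-k})$.

*Proof.* A set with $|U|=m<N$ and $\beta(U)=j$ consists of $m-j$ arcs of $\mathcal C$. For fixed $m$ there are therefore $O(N^{m-j})$ such sets. For $U$ to be a core, $\sigma^{-1}$ must map $U$ into the set of at most $2m$ bonds meeting $U$. This has probability $O(N^{-m})$. Now sum over $m\le s$ and $j\ge k$. ∎

Let $U_y$ be the set of vertices lying on closed directed walks through $y$ of length between 1 and $R$. If $U_y$ is empty, then $\Gamma(y,y)=1$. Otherwise $U_y$ is a strongly connected core with fewer than $2^{R+1}$ vertices.

**Lemma 7.** If $N\ge2^{R+1}$, then $\Gamma(y,y)\le2(\beta(U_y)+1)$.

*Proof.* Assume $U=U_y$ is nonempty. Let $z_0\to z_1\to\dots\to z_d=y$ be a shortest directed path from $V\setminus U$ to $y$. By minimality, both in-neighbours of $z_i$ lie in $U$ when $i\ge2$. So the distinct bonds $\sigma^{-1}(z_2),\dots,\sigma^{-1}(z_d)$ are contained in $U$, and $d\le\beta(U)+1$.

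Every visit to $y$ counted by $\Gamma(y,y)$ occurs before the walk leaves $U$. By (2) and the triangle inequality,

$$\Gamma(y,y)\le\rho(y,z_0)\le2d.\qquad∎$$

**Proof of the upper bound in Theorem 2(a).** Take $K=k$ and $\eta=C-2k$. By Lemma 6, with probability $1-O(N^{-k})$ we have $\beta(U_y)\le k-1$ for all $y$. Lemma 7 and (8) then give $H/N\le2k+\eta=C$. ∎

**Proof of Theorem 1.** Take $K=1$ and any $\eta>0$. By Lemma 6, with probability $1-O(1/N)$ we have $\beta(U_y)=0$ for all $y$. Then each vertex of $U_y$ has exactly one in-neighbour in $U_y$. A nonempty $U_y$ is strongly connected, so it induces a single directed cycle. If this cycle has length $\ell$, then $\Gamma(y,y)=\sum_{0\le j\le R/\ell}2^{-j\ell}$. Consequently

$$\max_y\Gamma(y,y)=\sum_{0\le j\le R/L_\sigma}2^{-jL_\sigma}.$$

This is within $2^{-R}\le\eta$ of $1/(1-2^{-L_\sigma})$. Together with (8), this proves the first assertion.

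*The law of $L_\sigma$.* Fix $r$, and let $Z$ count the directed cycles of length at most $r$. The $p$-th factorial moment of $Z$ is the expected number of ordered $p$-tuples of distinct such cycles. The union $U$ of such a tuple is a core of bounded size. By Lemma 6, tuples with $\beta(U)\ge1$ contribute $O(1/N)$.

If $\beta(U)=0$, the cycles are disjoint, because in-neighbours in $U$ are unique. For lengths $\ell_1,\dots,\ell_p$ with sum $m$, there are $(1+o(1))N^m/\prod_i\ell_i$ candidate tuples of disjoint cycles with $\beta(U)=0$. Each is present with probability $2^m(N-m)!/N!$, since each vertex may use either of its bonds and these $2m$ bonds are distinct.

The $p$-th factorial moment thus tends to $(\sum_{\ell\le r}2^\ell/\ell)^p$. So $Z$ is asymptotically Poisson, and $\mathbb P(L_\sigma>r)=\mathbb P(Z=0)$ has the stated limit.

*Moments.* By (2) and the triangle inequality, $H\le2N^2$ always. Given $p$, choose an integer $k>p$. The upper bound in Theorem 2(a) shows that the event $\{H>(2k+1)N\}$ contributes $O(N^{p-k})$ to $\mathbb E(H/N)^p$. Convergence in law therefore implies convergence of moments.

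*Fixed points.* Fix $x$ and $y$, possibly equal. Suppose that a shortest directed walk of positive length from $x$ to $y$ has length $t\le R$. It prescribes $t$ distinct values of $\sigma$, and there are at most $2^tN^{t-1}$ possible prescriptions. So this event has probability $O(1/N)$.

For $x\ne y$, it follows that $\Gamma(y,y)=1$ and $\Gamma(x,y)=0$ with high probability. By (7), $\mathbf E_x\tau_y/N\to1$ in probability. Finally, the strong Markov property gives

$$\mathbf E_0\tau_n+\mathbf E_0\tau_{-n}=2\mathbf E_0\tau+\mathbf P_0(X_\tau=-n)\,\mathbf E_{-n}\tau_n+\mathbf P_0(X_\tau=n)\,\mathbf E_n\tau_{-n}.$$

Hence $\mathbf E_0\tau/N\to1/2$ in probability. ∎

## 4. The upper tail

The function $\kappa$ is the inverse of $k\mapsto2Nk-k^2$ on $[0,N]$. The formula $\kappa(T)=T/(N+\sqrt{N^2-T})$ shows that, in the range of Theorem 2(b),

$$\kappa(T-16N)\sim\kappa(T+N)\sim\kappa(T)\to\infty.\tag{9}$$

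### Lower bounds

Choose a centre $z_1$, and list the other vertices of $\mathcal C$ as $z_2,\dots,z_N$, moving outwards alternately on the two sides of $z_1$. The bonds are then

$$c_1=\{z_1,z_2\},\qquad c_i=\{z_{i-1},z_{i+1}\}\quad(1<i<N),\qquad c_N=\{z_{N-1},z_N\}.$$

Say that $\sigma$ has a *$k$-trap* at $z_1$ if $\sigma(c_i)=z_i$ for $1\le i\le k$. This event has probability $(N-k)!/N!\ge N^{-k}$.

**Lemma 8.** If $1\le k\le N-1$ and $\sigma$ has a $k$-trap, then $H\ge k(2N-k-1)$.

*Proof.* Put $x=\sigma(c_{k+1})$, $y=z_1$ and $f(z_i)=2\min(i-1,k)$. The bond averages are:

- $f(c_1)=1$;
- $f(c_i)=f(z_i)$ for $2\le i\le k$;
- $f(c_{k+1})=2k-1$;
- $f(c_i)=2k$ for $i>k+1$.

By (1), $f-fQ=\mathbf 1_x-\mathbf 1_y$. By (6), the occupation measure $g$ for this $x$ and $D=\{y\}$ solves the same equation. Irreducibility makes $f-g$ constant, and both functions vanish at $y$. Therefore $\mathbf E_x\tau_y=\sum_zf(z)=k(2N-k-1)$. ∎

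For the lower bound in Theorem 2(a), note that a $(k+1)$-trap forces $H>CN$ when $N$ is large. Choose $\Theta(N)$ centres far enough apart that their traps involve disjoint sets of bonds and vertices. Each trap has probability at least $N^{-k-1}$, and each pair of traps has probability $O(N^{-2k-2})$. Bonferroni's inequality gives

$$\mathbb P(H>CN)\ge cN^{-k}-O(N^{-2k})$$

for some $c>0$. This completes the proof of Theorem 2(a).

For the lower bound in Theorem 2(b), take $k=\min(N-1,\lceil\kappa(T+N)\rceil)$. Then $k(2N-k-1)\ge T$. By Lemma 8 and (9),

$$\mathbb P(H\ge T)\ge N^{-k}=N^{-(1+o(1))\kappa(T)}.$$

### The matching upper bound

We show that a large value of $\rho$ forces $\sigma$ to respect a long chain of sets, each of which has a short description.

**Proposition 9.** For every $\gamma\in(0,1/2)$ there is a constant $C_\gamma$ such that, for all large $N$ and all $m\ge0$,

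$$\mathbb P\big(\max_{x\ne y}\rho(x,y)\ge m\big)\le N^{C_\gamma-\gamma m}.$$

*Proof.* Fix $\theta\in(0,1-2\gamma)$ and take $\varepsilon$ from (4). Fix an integer $\ell\ge40/\varepsilon^2$ so large that, with $w=2\ell+16$,

$$(1-\theta)\ell-2\ge\gamma(w+1).\tag{10}$$

Suppose $\rho(x,y)\ge m$. We use the notation of Lemma 4 with $D=\{y\}$, so that $M=\rho(x,y)$.

*Step 1: levels crossed by few bonds.* We claim that if $[s,s+w+1]\subset[0,M]$, then some $t\in[s+w,s+w+1]$ satisfies

$$r(t)\le\varepsilon F(t),\qquad\text{where }F(t)=\nu((s,t]).$$

Suppose not. Put $a_0=s+w$, so that $F(a_0)\ge\ell$ by Lemma 4(b). Define

$$\eta_i=\frac4{\varepsilon F(a_i)},\qquad a_{i+1}=a_i+2\eta_i.$$

If $a_{i+1}\le a_0+1$, then Lemma 4(c) at the level $a_i+\eta_i$ gives

$$\varepsilon F(a_i)<r(a_i+\eta_i)\le\tfrac\varepsilon2F(a_i)+2\big(F(a_{i+1})-F(a_i)\big).$$

Hence $F(a_{i+1})\ge(1+\varepsilon/4)F(a_i)$. By induction, the condition $a_{i+1}\le a_0+1$ holds for every $i$, because

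$$a_{i+1}-a_0\le\frac8{\varepsilon\ell}\sum_{j\ge0}(1+\varepsilon/4)^{-j}\le\frac{40}{\varepsilon^2\ell}\le1.$$

So $F(a_i)\to\infty$, which contradicts $F\le N$. This proves the claim.

The same argument works downwards. If $[s-w-1,s]\subset[0,M]$, then some $t\in[s-w-1,s-w]$ satisfies $r(t)\le\varepsilon\nu((t,s])$.

*Step 2: layers.* Let $\mu$ be the median of the $N$ values of $g$. Starting from $s=0$, apply Step 1 repeatedly, replacing $s$ by the level $t$ obtained, as long as $s+w+1<\mu-1$. Then do the same downwards from $s=M$, as long as $s-w-1>\mu+1$. This produces

$$J\ge\frac m{w+1}-3$$

levels $t_1,\dots,t_J$, all in $[1,M-1)$.

The nested sets $A_j=\{z:g(z)\le t_j\}$ divide $V$ into $J+1$ layers. Let $s_0\ge1$ be the size of the layer containing the vertices of value $\mu$. Let $s_j$ be the size of the layer adjacent to $t_j$ on the side away from $\mu$. This accounts for each layer exactly once. By construction,

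$$\ell\le s_j\le N/2,\qquad r(t_j)\le\varepsilon s_j\qquad(1\le j\le J).$$

Put $B_j=\{b:g(b)\le t_j\}$. By (6), $g(\sigma(b))=g(b)$ for all but two bonds. For those two, the pair $(g(b),g(\sigma(b)))$ equals $(1,0)$ and $(M-1,M)$. Since $1\le t_j<M-1$, we conclude that $\sigma(B_j)=A_j$ for all $j$.

*Step 3: counting.* The set $B_j$ contains every bond inside $A_j$ and no bond disjoint from $A_j$. So $(A_j,B_j)$ is determined by three data: the $r(t_j)$ crossing bonds, which of them lie in $B_j$, and one bit distinguishing $A_j$ from its complement. By (4), for given $s_j$ there are at most $2(N/s_j)^{\theta s_j}$ possibilities.

Fix one possible system of nested pairs $(A_j,B_j)$. The probability that $\sigma(B_j)=A_j$ for all $j$ is

$$\frac{s_0!\,s_1!\cdots s_J!}{N!}\le e\sqrt N\prod_{j=1}^J\Big[e\sqrt N\,(s_j/N)^{s_j}\Big].$$

Here we used $s!\le e\sqrt s\,(s/e)^s$ and $N!\ge(N/e)^N$.

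Now sum over the systems, including the layer sizes and the $J+1\le N$ possible positions of the median layer. By (5) and (10), for large $N$ the probability that $\sigma$ admits such a system with $J$ levels is at most

$$N^2\Big(\sum_{\ell\le s\le N/2}2e\sqrt N\,(s/N)^{(1-\theta)s}\Big)^J\le N^2\,N^{(2-(1-\theta)\ell)J}\le N^{2-\gamma(w+1)J}.$$

Summing over $J\ge m/(w+1)-3$ proves the proposition. ∎

**Proof of the upper bound in Theorem 2(b).** Suppose $\mathbf E_x\tau_y\ge T$. Take $D=\{y\}$, $M=\rho(x,y)$ and $k=(M/2-8)_+$. Lemma 4(b) gives $k\le N$ and

$$T\le\sum_zg(z)=NM-\int_0^M\nu([0,t])\,dt\le NM-k^2\le2Nk-k^2+16N.$$

Thus $M\ge2k\ge2\kappa(T-16N)$. By Proposition 9,

$$\mathbb P(H\ge T)\le N^{C_\gamma-2\gamma\kappa(T-16N)}.$$

Apply (9) and let $\gamma\uparrow1/2$. ∎

## 5. The slowest permutation

Write $c_*=1+e^{-2}=2/(1+\tanh1)$. This section proves Theorem 3.

### Upper bound

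We may assume $|x|<n$. Use the notation of Lemma 4 with $D=\{-n,n\}$. These two vertices split $\mathcal C$ into two arcs, with $n$ and $n+1$ bonds. Let $h_1\ge h_2$ be the maxima of $g$ on the two arcs. For $t\ge0$, set

$$S=h_1+h_2,\qquad\psi_i(t)=\sqrt{(h_i-t)_+},\qquad\psi=\psi_1+\psi_2.$$

Let $b$ be a bond of arc $i$, and let $t_b=\max I_b$. The functions $\psi_i$ and $\psi$ are nonincreasing, and $|I_b|\le4$. Therefore

$$\begin{aligned}
h_i-g(b)+\frac14\int_0^\infty\Lambda_b\,\psi^2
&\ge\psi_i(t_b)^2+\frac{|I_b|^2}{16}\,\psi(t_b)^2\\
&\ge\frac{|I_b|}2\,\psi_i(t_b)\,\psi(t_b)\\
&\ge\frac12\int_{I_b}\psi_i(t+4)\,\psi(t+4)\,dt.
\end{aligned}$$

Since $g$ vanishes at both ends of arc $i$, the intervals $I_b$ of that arc cover $[0,h_i]$ twice. Sum over all bonds, and use Lemma 4(a) and $\psi^2\le2S$. This gives

$$(n+1)S-\mathbf E_x\tau+\frac12\int_0^\infty\psi^2\ge\int_4^\infty\psi^2\ge\int_0^\infty\psi^2-8S.$$

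Hence

$$\mathbf E_x\tau\le(n+9)S-\frac12\int_0^\infty\psi^2.\tag{11}$$

Write $h_1-h_2=S\operatorname{sech}\vartheta$ with $\vartheta\ge0$. The case $h_1=h_2$ is the limit $\vartheta\to\infty$. Substituting $S-2t=(h_1-h_2)\cosh u$ gives

$$\begin{aligned}
\int_0^\infty\psi^2&=\frac{h_1^2+h_2^2}2+2\int_0^{h_2}\sqrt{(h_1-t)(h_2-t)}\,dt\\
&=\frac{S^2}4\Big[1+\tanh\vartheta+(1-\vartheta)\operatorname{sech}^2\vartheta\Big].
\end{aligned}$$

The bracket has derivative $2(\vartheta-1)\operatorname{sech}^2\vartheta\tanh\vartheta$. Its minimum is therefore $1+\tanh1=2/c_*$. Now (11) yields

$$\mathbf E_x\tau\le(n+9)S-\frac{S^2}{4c_*}\le c_*(n+9)^2.$$

### Construction

For $i\ge0$, let $u_i$ be the even member and $v_i$ the odd member of $\{i,1-i\}$. Thus $u_0=u_1=0$ and $v_0=v_1=1$. For $i\ge1$, the neighbours of $u_i$ in $\mathbb Z$ are $v_{i-1}$ and $v_{i+1}$, and those of $v_i$ are $u_{i-1}$ and $u_{i+1}$.

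The reflection $z\mapsto1-z$ exchanges $u_i$ and $v_i$. Under it, the permuted walk is a simple random walk on one of two paths, $(u_i)$ or $(v_i)$, each with a loop at its first vertex. This already gives a counterexample to the conjecture: for odd $n$, the permutation that reflects $\{1-n,\dots,n\}$ and fixes $-n$ has $\mathbf E_0\tau=n(n+1)$. To gain a constant factor, we join the two paths at suitably chosen places.

For $0\le s\le1$, define

$$\xi(s)=\frac{e^s-s+1}e,\qquad\zeta(s)=\frac{e^s+s-1}e.$$

Both functions are strictly increasing, with $\xi(0)=2/e$, $\zeta(0)=0$ and $\xi(1)=\zeta(1)=1$. Fix an integer $K\ge2$, and put

$$i_0=j_0=1,\qquad i_k=\lfloor n\xi(k/K)\rfloor,\quad j_k=\lfloor n\zeta(k/K)\rfloor\quad(1\le k\le K).$$

Take $n$ so large that all the gaps $d_k=i_{k+1}-i_k$ and $d_k'=j_{k+1}-j_k$ are at least 2.

Let $\sigma$ fix each point of $D=\{-n,1-n,n\}$. On the remaining points, start with $\sigma(v_i)=u_i$ and $\sigma(u_i)=v_i$ for $1\le i<n$. Then, for each $1\le k<K$, exchange the images of $v_{i_k}$ and $u_{j_k}$, so that

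$$\sigma(v_{i_k})=v_{j_k},\qquad\sigma(u_{j_k})=u_{i_k}.$$

Let $g$ be the occupation measure for $x=0$ and this $D$. Put $p_i=g(u_i)$ and $q_i=g(v_i)$ for $0\le i\le n$. Then $p_0=p_1$, $q_0=q_1$ and $p_n=q_n=0$. For $1\le i,j<n$, equation (6) reads

$$\begin{aligned}
p_i&=\tfrac12(p_{i-1}+p_{i+1})+\mathbf 1\{i=1\}&&\text{if }i\notin\{i_1,\dots,i_{K-1}\},\\
q_j&=\tfrac12(q_{j-1}+q_{j+1})&&\text{if }j\notin\{j_1,\dots,j_{K-1}\}.
\end{aligned}$$

At the junctions $1\le k<K$, it reads

$$q_{j_k}=\tfrac12(p_{i_k-1}+p_{i_k+1}),\qquad p_{i_k}=\tfrac12(q_{j_k-1}+q_{j_k+1}).$$

So $p$ is affine on $[i_k,i_{k+1}]$, with slope $-\alpha_k$ say, and $q$ is affine on $[j_k,j_{k+1}]$, with slope $-\alpha'_k$. The equations at index 1 give $\alpha_0=2$ and $\alpha_0'=0$. The junction equations become

$$q_{j_k}-p_{i_k}=\tfrac12(\alpha_{k-1}-\alpha_k)=-\tfrac12(\alpha'_{k-1}-\alpha'_k).\tag{12}$$

Hence $\alpha_k+\alpha'_k=2$ for all $k$.

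The pairs $\{u_{i-1},u_{i+1}\}$ and $\{v_{i-1},v_{i+1}\}$ are bonds, so Lemma 4(a) gives $|\alpha_k|,|\alpha'_k|\le2$. Both numbers therefore lie in $[0,2]$. By (12) and $p_n=q_n=0$, we get $|p_{i_k}-q_{j_k}|\le1$ for $1\le k\le K$.

It follows that $|\alpha_kd_k-\alpha'_kd'_k|\le2$ for $1\le k<K$. Combined with $\alpha_k+\alpha'_k=2$, this gives

$$\min(\alpha_kd_k,\ \alpha'_kd'_k)\ge\frac{2d_kd'_k}{d_k+d'_k}-2.$$

Since $\tau\ge\tau_D$, summation by parts yields

$$\begin{aligned}
\mathbf E_0\tau\ge\sum_{i=1}^{n-1}(p_i+q_i)
&=\sum_{i=1}^{n-1}i(p_i-p_{i+1})+\sum_{j=1}^{n-1}j(q_j-q_{j+1})\\
&\ge i_1(i_1-1)+\sum_{k=1}^{K-1}(i_k+j_k)\frac{2d_kd'_k}{d_k+d'_k}-4Kn.
\end{aligned}$$

Divide by $n^2$, let $n\to\infty$, and then let $K\to\infty$. The functions $\xi,\zeta$ are smooth and $\xi'+\zeta'\ge2/e$, so the sum converges to a Riemann integral. Taking the maximum over permutations that fix $\pm n$, we obtain

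$$\begin{aligned}
\liminf_{n\to\infty}\ \max_\sigma\frac{\mathbf E_0\tau}{n^2}
&\ge\xi(0)^2+\int_0^1(\xi+\zeta)\,\frac{2\xi'\zeta'}{\xi'+\zeta'}\,ds\\
&=4e^{-2}+2e^{-2}\int_0^1(e^{2s}-1)\,ds\\
&=1+e^{-2}.
\end{aligned}$$

This matches the upper bound and proves Theorem 3. ∎
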